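\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cob}{\mathfrak{Cob}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Cobordisms of maps]{Cobordisms of maps without folds of low index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an open class of singularities of maps with fibers of dimension $d\geq1$, and let $r$ be the least index of a fold in $\Omega$. We prove that $\Omega$-regular maps into closed manifolds are classified up to cobordism by a Moore--Postnikov stage and an element of a stable homotopy group if and only if $\Omega$ contains the folds of every index at least $r$. Nothing is assumed about the other singularities in $\Omega$. We also prove that the Pontrjagin--Thom map is a group completion if and only if $\Omega$ contains all indefinite folds.
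\end{abstract}
\maketitle

\section{Introduction}

Fix integers $d\geq1$ and $k\geq2$. We consider smooth maps $f:N\to P$ between closed manifolds of dimensions $n=p+d$ and $p\geq0$, with $P$ connected. Write $J^k(n,p)$ for the space of $k$-jets of germs $(\R^n,0)\to(\R^p,0)$. A \emph{class} $\Omega$ is a sequence of nonempty open sets $\Omega(q+d,q)\subset J^k(q+d,q)$, $q\geq0$, invariant under changes of coordinates in source and target, with the following property.

\smallskip
(U) The jet of an unfolding $(x,t)\mapsto(f_t(x),t)$ lies in $\Omega$ if and only if the jet of $f_0$ does.
\smallskip

\noindent An example is the class $\Omega^I$ of jets with Thom--Boardman symbol at most $I$. A map is \emph{$\Omega$-regular} if all its $k$-jets lie in $\Omega$. An \emph{$\Omega$-cobordism} is an $\Omega$-regular map from a compact cobordism to $P\times[0,1]$ which is a product on the collars. The $\Omega$-cobordism classes of $\Omega$-regular maps into $P$ form a monoid $\Cob^\Omega_{n,P}$ under disjoint union.

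A \emph{fold of index $i$}, where $0\leq i\leq(d+1)/2$, is a germ equivalent to
\[
(w,x,u)\longmapsto(w,|u|^2-|x|^2),\qquad x\in\R^i,\ u\in\R^{d+1-i}.
\]
It is \emph{definite} if $i=0$ and \emph{indefinite} otherwise. A class without folds allows only submersions (Lemma 2.1).

We next introduce the homotopy groups. For vector bundles $E$ and $F$ whose ranks differ by $d$, let $\Omega(E,F)\subset\bigoplus_{i=1}^k\mathrm{Hom}(S^iE,F)$ be the bundle associated to $\Omega$. Let $\gamma$ be the canonical bundle over the Grassmannian $G$ of $(n+a)$-planes in $\R^{n+a+\ell}$, and let $\widehat\gamma^\ell$ be its complement. Given a fibration $\theta:B\to P\times BO$, pull it back to the total space of $\Omega(\gamma,TP\oplus\varepsilon^a)\to P\times G$, and let $\widehat\gamma^\ell_\theta$ be the bundle induced from $\widehat\gamma^\ell$ on the resulting space. Taking Thom spaces, we set
\[
\Pi^\Omega(\theta)=\lim_{a,\ell\to\infty}\pi_{n+\ell}\bigl(\mathrm{Th}(\widehat\gamma^\ell_\theta)\bigr).
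\]
We write $\Pi^\Omega(P)$ when $\theta$ is the identity. The Pontrjagin--Thom construction gives a homomorphism $\omega_0:\Cob^\Omega_{n,P}\to\Pi^\Omega(P)$.

For $j\geq0$ we call $\theta$ a \emph{$j$-type} if, at every base point, it is injective on $\pi_j$ and bijective on $\pi_i$ for $i>j$. The type is \emph{finite} if the fiber of $B\to P$ receives a $j$-connected map from a finite complex, possibly empty. The only $(-1)$-type is the identity, and it counts as finite. The group $\mathrm{Aut}(\theta)$ of fiber homotopy classes of self-equivalences acts on $\Pi^\Omega(\theta)$.

Suppose that $\Omega$ contains a fold, and let $r$ be the least index of its folds. An $\Omega$-regular map $f$ and the stable tangent bundle of $N$ define a map $N\to P\times BO$. Its Moore--Postnikov factorization consists of an $(r-1)$-connected map followed by an $(r-1)$-type. In Section 3 we show that this gives a map
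\[
\omega:\Cob^\Omega_{n,P}\longrightarrow\coprod_\theta\Pi^\Omega(\theta)/\mathrm{Aut}(\theta),
\]
where $\theta$ runs over the equivalence classes of finite $(r-1)$-types. Our main result is the following.

\begin{theorem}
Let $\Omega$ be a class containing a fold, and let $r$ be the least index of its folds. The following conditions are equivalent.

(i) $\Omega$ contains the folds of every index $i$ with $r\leq i\leq(d+1)/2$.

(ii) The map $\omega$ is bijective for every closed connected manifold $P$.
\end{theorem}

For $r=0$ we have $\omega=\omega_0$. For $r=1$ the types are the identity and the empty fibration, and for $r=2$ they are the finite coverings of $P\times BO$. We also determine exactly when a single homotopy group suffices.

\begin{theorem}
Let $\Omega$ be any class.

(i) The map $\omega_0$ is bijective for every closed connected $P$ if and only if $\Omega$ contains all folds.

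(ii) If the folds of $\Omega$ are exactly the indefinite ones, then $\omega_0$ maps the set of classes of nonempty maps bijectively onto $\Pi^\Omega(P)$.

(iii) The map $\omega_0$ identifies $\Pi^\Omega(P)$ with the Grothendieck group of $\Cob^\Omega_{n,P}$ for every closed connected $P$ if and only if $\Omega$ contains all indefinite folds.
\end{theorem}

Ando \cite{A1} described the cobordism groups of the classes $\Omega^I$ by stable homotopy groups, assuming $p>1$ and, when $n\geq p$, that $I\geq(d+1,0)$. He also allowed a larger class on cobordisms; the monoid of such a pair is the image of one of our monoids in another. The result was extended to contact invariant classes by Ando \cite{A2} and Sadykov \cite{S1}; for $n<p$ see also Sz\H{u}cs \cite{Sz}. The most general theorem of this kind known to us is Sadykov's bordism principle \cite{S2}. For $d\geq1$ the classes covered by these results contain all folds. Thus the implication (i)$\Rightarrow$(ii) of Theorem 1.1 is known for $r=0$, although we do not use this.

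For $r\geq1$ the closest work is that of Perlmutter \cite[Theorem B]{Pe}, which extends a theorem of Madsen and Weiss \cite{MW}. He considers $(d+1)$-manifolds with an $(r-1)$-connected tangential structure and a proper Morse function whose indices lie in $[r,d+1-r]$, and he identifies their moduli space with the infinite loop space of a Thom spectrum. This is the counterpart of (i)$\Rightarrow$(ii) for families having only cooriented folds. The new points here are that arbitrary further singularities are allowed, that the type may be twisted over $P$, and that the condition on the indices is necessary. We do not compute the monoid when the indices have a gap; some such cases with target $\R$ are studied by Wrazidlo \cite{Wr}.

Several ideas in the proof have earlier sources. Classification by Moore--Postnikov stages is due to Kreck \cite{Kr}. Surgery in families along locally chosen spheres is used in \cite{MW} and \cite{GRW}. Cutting an open solution along regular levels is used in \cite{GMTW} and \cite{S2}, and definite folds are traded for indefinite ones in \cite{EGM}. The condition $\iota\geq1$ of Section 2 is the second order openness condition of control theory \cite[Chapter 20]{AS}.

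In Section 3 we study fibers and define $\omega$. In Section 4 we realize a formal map at the cost of extra folds, and in Section 5 we remove those of index less than $r$. Section 6 contains the converse and the proof of Theorem 1.2.

\section{Preliminaries}

A map is $j$-connected if its relative homotopy sets are trivial in degrees at most $j$. For $j=-1$ this is no condition. We often use two facts about a composite $X\to Y\to Z$. If $X\to Y$ is $j$-connected, then $X\to Z$ is $j$-connected exactly when $Y\to Z$ is. If $Y$ arises from $X$ by attaching cells of dimension at least $j$ and $X\to Z$ is $j$-connected, then so is $Y\to Z$.

Let $Q$ be a $q$-manifold with a map to $P$, and let $g:W\to Q$ be a map with $\dim W=q+d$. A \emph{$\theta$-structure} on $g$ is a lift to $B$ of the map $W\to P\times BO$ given by $g$ and the stable tangent bundle. It follows homotopies of $g$ and restricts to cooriented hypersurfaces. For $y\in Q$, let $B_y$ be the fiber of $B\to P$ over the image of $y$.

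A \emph{formal structure} on $g$ is a section $s$ of $\Omega(TW\oplus\varepsilon^a,g^*TQ\oplus\varepsilon^a)$, identified with $s\times\id_\R$. It is \emph{unstable} if $a=0$, and \emph{holonomic} on an open set if $s=j^kg\times\id$ there. Jets of maps are regarded as such sections by means of exponential maps, a contractible choice. By the Pontrjagin--Thom theorem, $\Pi^\Omega(\theta)$ is the cobordism group of closed $n$-manifolds with a map to $P$, a $\theta$-structure and a formal structure.

We call $g$ \emph{tame} if each fiber contains only finitely many singular points. Singular jets have codimension $d+1$. Hence, by multijet transversality, a generic map has at most $q$ singular points in a fiber. We denote by $F_y$ the set of \emph{regular} points of $g$ in $g^{-1}(y)$. A map with a $\theta$-structure is \emph{$j$-connected over $y$} if $F_y\to B_y$ is $j$-connected.

For a singular jet $z=j^kf$, let $\iota(z)$ be the least number of negative eigenvalues of a form $\lambda\circ d^2f|K$. Here $\lambda\neq0$ is a covector with $\lambda\circ df=0$, and $K\subset\ker df$ has dimension $d+1$. For regular jets put $\iota=\infty$. For a fold, $\iota$ is the index. Unfolding does not change $\iota$, and the condition $\iota\geq j$ is open because the pairs $(\lambda/|\lambda|,K)$ vary in a compact space.

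Suppose that $df$ has cokernel of dimension $c\geq1$. Choosing $K$ to meet a maximal nonnegative subspace in as large a dimension as possible, we obtain, for $j\geq0$,
\begin{equation}\label{neg}
\iota(z)\geq j+1\ \Longrightarrow\ \lambda\circ d^2f|\ker df\text{ has at least }j+c\text{ negative eigenvalues}.
\end{equation}

\begin{lemma}
If $\Omega$ contains a singular jet $z$, then it contains a fold of index at most $\iota(z)$. In particular, $\iota\geq r$ on $\Omega$.
\end{lemma}

\begin{proof}
Take $\lambda$ and $K$ which realize $\iota(z)$. Add a small linear map so that the differential has kernel $K$ and image $\ker\lambda$. Then change the second derivative so as to add a small positive definite form to $\lambda\circ d^2f|K$. We obtain a fold jet whose quadratic form has $\iota(z)$ negative eigenvalues. It lies in the open set $\Omega$.
\end{proof}

Thus Theorem 1.1 (i) holds precisely for the classes which contain the folds of index at least $r$ and are contained in the class $\{\iota\geq r\}$.

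We use two h-principles. The first is Gromov's theorem; see \cite[Section 7.2]{EM}.

\begin{theorem}
Consider an open differential relation for maps defined on a manifold $V$, invariant under local diffeomorphisms of $V$. Let $C\subset V$ be closed, and suppose that every component of $V\setminus C$ contains a ray which is proper in $V$. Then a formal solution which is holonomic near $C$ is homotopic, relative to a neighborhood of $C$, to a holonomic one.
\end{theorem}

A \emph{double fold} is a map equivalent to the restriction of
\[
S^{q-1}\times\R\times\R^d\to S^{q-1}\times\R,\qquad(\sigma,z,x)\mapsto(\sigma,z^3-3z\pm x_1^2\pm\dots\pm x_d^2)
\]
to a neighborhood of $S^{q-1}\times[-1,1]\times0$. Its differential is \emph{regularized} by replacing the entry $3z^2-3$ with a positive function near this annulus. The following form of the wrinkling theorem is the theorem on special folded maps in \cite[Section 2.2]{EGM}.

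\begin{theorem}
Let $d\geq1$, let $M$ be a compact $(q+d)$-manifold, and let $X$ be a $q$-manifold without boundary. Let $TM\to TX$ be an epimorphism which near $\partial M$ is the differential of its underlying map. Then it is homotopic through epimorphisms, relative to a neighborhood of $\partial M$, to the regularized differential of a map which is a submersion outside finitely many disjoint double folds.
\end{theorem}

\section{The map $\omega$}

The next proposition contains all that we need to know about the local topology of singularities other than folds.

\begin{proposition}
Let $j\geq0$. Let $g:A\to\R^q$ be a proper map such that $g|\partial A$ is a submersion and $\iota\geq j+1$ everywhere. If $g^{-1}(y)$ contains only finitely many singular points, then $F_y\to A$ is $j$-connected. Moreover, $F_y$ is obtained from a compact manifold by attaching cells of dimension at least $j+1$.
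\end{proposition}

\begin{proof}
First let $y$ be a regular value. At a critical point of $|g-y|^2$ outside $F_y$, the covector $\lambda=\langle g-y,\cdot\rangle$ annihilates $dg$, and the Hessian restricts to $2\lambda\circ d^2g$ on $\ker dg$. It therefore has at least $j+1$ negative eigenvalues. The restriction of the function to $\partial A\setminus F_y$ has no critical points. A close Morse approximation shows that $A$ is obtained from $F_y$ by attaching cells of dimension at least $j+1$.

Now consider a singular point over $y$. Choose coordinates in which $g(x,w)=(f_w(x),w)$, where $f=f_0:(\R^{d+c},0)\to(\R^c,0)$ and $df(0)=0$. We claim that the following holds for small $\epsilon$. If $x$ is a regular point of $f$ with $|x|\leq\epsilon$, and $x$ is critical for $|\cdot|^2$ on its level set of $f$, then the Hessian there has at least $j+1$ positive eigenvalues.

At such a point $\lambda\circ df(x)=\mu\langle x,\cdot\rangle$ with $|\lambda|=1$ and $\mu>0$. Put $S=\lambda\circ d^2f(x)$ and $e=x/|x|$. Taylor's formula gives $(S-\mu)e=O(|x|)$. By \eqref{neg} and compactness there is $\delta>0$, independent of $\lambda$ and of small $x$, such that the eigenvectors of $S$ with eigenvalue at most $-\delta$ span a space $E$ of dimension at least $j+c$. The component of $e$ in $E$ is $O(|x|)$. Hence $E$ projects injectively to $e^\perp$, and $S$ is negative definite on the image. Since $\ker df(x)$ has codimension $c-1$ in $e^\perp$, it meets this image in dimension at least $j+1$. The Hessian in question is $2(\id-S/\mu)$ restricted to $\ker df(x)$. This proves the claim.

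Take $\epsilon$ small and such that $f^{-1}(0)$ is transverse to the sphere $|x|=\epsilon$. Let $C$ be the compact manifold obtained from $g^{-1}(y)$ by removing the sets $|x|<\epsilon$ at all singular points. Morse theory for $|x|^{-2}$ shows that $F_y$ is obtained from $C$ by attaching cells of dimension at least $j+1$. In the same way, for a small regular value $b$ of $f$, the manifold $f^{-1}(b)\cap\{|x|\leq\epsilon\}$ is obtained from its boundary by attaching such cells.

Near each singular point replace $g$ by $g-\chi\cdot(b,0)$, where $\chi$ is a cutoff function equal to $1$ near $\{|x|\leq\epsilon,\ w=0\}$. For small $b$ the new map still has $\iota\geq j+1$, and $y$ is a regular value of it. Its fiber is obtained from a nearby copy of $C$ by attaching cells of dimension at least $j+1$. By the first paragraph $C\to A$ is $j$-connected, and hence so is $F_y\to A$.
\end{proof}

\begin{corollary}
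Let $f:N\to P$ be $\Omega$-regular, with finitely many singular points over $y$. Then the map from $F_y$ to the homotopy fiber of $f$ is $(r-1)$-connected. Hence a $\theta$-structure $N\to B$ is $(r-1)$-connected if and only if $f$ is $(r-1)$-connected over $y$.
\end{corollary}

\begin{proof}
A relative homotopy class of degree $i\leq r-1$ is given by a map $(D^i,S^{i-1})\to(N,F_y)$ and a contraction of its image in $P$. The contraction is a map $D^{i+1}\to P$. It factors through a submersion $\R^b\to P$: approximate it by a smooth map and use the exponential map on the pullback of $TP$. The pullback $N'\to\R^b$ of $f$ is proper and locally of the form $f\times\id$. Our class comes from $\pi_i(N',F_y)$, which is trivial by Lemma 2.1 and Proposition 3.1.
\end{proof}

Applying this to a regular value, we see that the $(r-1)$-type $\theta$ of $f$ is finite. We define $\omega([f])$ to be the class of $(N,f,j^kf)$ with the $\theta$-structure given by the Moore--Postnikov factorization.

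For an $\Omega$-cobordism $W\to P\times[0,1]$, every critical point of $W\to[0,1]$ has at least $r$ positive and $r$ negative Hessian eigenvalues. Both ends therefore include $(r-1)$-connectedly into $W$, and the factorization for $W$ restricts to those for the ends. Since the factorization is unique up to equivalence, $\omega$ is well defined.

\begin{lemma}
Let $0\leq2j<d$. Let $g:W\to Q$ be a proper tame map with a $\theta$-structure, between manifolds without boundary. Suppose that every singular point is a fold of index $j$ or has $\iota\geq j+1$. Then the set of points over which $g$ is $j$-connected is open. If there are no folds of index $j$, it is also closed.
\end{lemma}

\begin{proof}
Fix $y$. Take standard neighborhoods $\{|x|^2+|u|^2<\epsilon\}$ of the folds of index $j$ over $y$, and then a small open ball $V$ about $y$. Let $A$ be the complement of these neighborhoods in $g^{-1}(V)$. By Proposition 3.1, $F_{y'}\cap A\to A$ is $j$-connected for every $y'\in V$. Thus the $j$-connectedness of $F_{y'}\cap A\to B_{y'}$ does not depend on $y'\in V$. This proves the second assertion.

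Put $m=d+1-j$. Each removed part of $F_{y'}$ is $S^{j-1}\times D^m$, or $D^j\times S^{m-1}$, or an open collar. It contributes only cells of dimension at least $j$. Over $y$ only collars occur. The first assertion follows.
\end{proof}

\section{Realization of formal maps}

In this section and the next we assume condition (i) of Theorem 1.1 and fix a finite $(r-1)$-type $\theta$. Let $Q_0$ be $P$ or $P\times[0,1]$, and let $Q$ be $Q_0$ or its product with a torus $\T$.

A \emph{formal map} over $Q$ is a map $g:W\to Q$ from a compact manifold, with $g^{-1}(\partial Q)=\partial W$, together with a $\theta$-structure and a formal structure $s$. On a collar we require $g$ to be the product of a tame map with the identity, and $s$ to be holonomic. All modifications below are fixed on a smaller collar, and h-principles are applied in the interiors of source and target.

\begin{theorem}
Suppose that a formal map over $Q_0$ is $(r-1)$-connected over every point of $\partial Q_0$. Then there is a tame $\Omega$-regular map to $Q_0$ with a $\theta$-structure which has the same boundary and is $(r-1)$-connected over every point. If $Q_0=P$, it can be chosen to represent the same element of $\Pi^\Omega(\theta)$.
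\end{theorem}

The proof ends in Section 5. We first deal with all the singularities of $s$ at once.

\begin{lemma}
Let $q=\dim Q\geq1$. A formal map over $Q$ with unstable formal structure is cobordant, relative to the boundary, to one whose formal structure is holonomic near the set where it takes singular values.
\end{lemma}

\begin{proof}
By Theorem 2.2 there is an $\Omega$-regular map $G:W\times\R\to Q\times\R$ such that $j^kG$ is homotopic to $s\times\id$ and $G=g\times\id$ over the collar. We may assume that, off the collar, each fiber contains at most $q+1$ points of the singular set $S$ of $G$. Put $a=q+3$ and
\[
C_i=G(S\cap(W\times\{i\})),\qquad1\leq i\leq a.
\]
These compact sets have no common point. Choose a partition of unity $\rho_1,\dots,\rho_a$ on $Q\times\R$ with $\rho_i=0$ near $C_i$. Near $\partial Q\times\R$ the set $C_i$ lies in the level $t=i$. There we take $\rho_1=1-\rho_a$ to be a nondecreasing function of $t$, equal to $0$ for $t\leq4/3$ and to $1$ for $t\geq a-1/3$.

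Let $\beta$ be a smooth step function, equal to $0$ for $t\leq-\epsilon$ and to $1$ for $t\geq\epsilon$. Set
\[
\Phi(x,t)=\sum_{i=1}^a\rho_i(G(x,t))\,\beta(t-i),\qquad\varphi_i=\rho_1+\dots+\rho_i.
\]
For small $\epsilon$ we have
\begin{equation}\label{local}
\Phi=\varphi_i\circ G\quad\text{near }S_i=S\cap(W\times[i,i+1]),\qquad1\leq i<a.
\end{equation}
Near the rest of $S$ the function $\Phi$ is $0$ or $1$. Let $b\in(0,1)$ be a regular value of $\Phi$ and of all $\varphi_i$. The compact hypersurface $W'=\Phi^{-1}(b)$ has the formal structure $s'=j^kG|W'$. The region $\{t\geq0,\ \Phi\leq b\}$ is a formal cobordism from $W$ to $W'$, relative to the boundary.

Let $Y_i=\varphi_i^{-1}(b)$. By \eqref{local}, near $S_i\cap W'$ the map $G$ is an unfolding of an $\Omega$-regular map $g_i$ from an open part of $W'$ to $Y_i$. Use the gradient flows of $\Phi$ and $\varphi_i$, for fixed metrics, to write it as $(x,\tau)\mapsto(g_{i,\tau}(x),\tau)$. Scaling the parameter in $g_{i,\tau}$ deforms $s'$ to $j^kg_i\times\id$ followed by the stable bundle isomorphism
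\[
e_i:TY_i\oplus\varepsilon^1\longrightarrow TQ\oplus\varepsilon^1
\]
given by $Y_i\subset Q\times\R$. The deformation stays in $\Omega$ by (U), and it does not change the singular set. Since $\varphi_{i-1}=\varphi_i$ near $C_i$, the constructions for $i-1$ and $i$ agree near $S_{i-1}\cap S_i$.

The compact set $\Delta_i=G(S_i\cap W')$ consists of critical values of $g_i$, so it is nowhere dense in $Y_i$. By induction on $i$ we deform $e_i$ until, near $\Delta_i$, it is the stabilized differential of an immersion into $Q$. Near $\Delta_{i-1}\cap C_i$ we use the homotopy already chosen for $e_{i-1}$, and on the collar we use the constant homotopy. Extend this homotopy to $Y_i$. Take a fine triangulation with a subcomplex $C$ which is a neighborhood of these two sets, and near which $e_i$ now has the required form.

From each $q$-simplex outside $C$ remove an interior point not in $\Delta_i$. What remains has homotopy dimension at most $q-1$ relative to $C$. Since $O(q+1)/O(q)$ is $(q-1)$-connected, $e_i$ destabilizes there relative to $C$. Theorem 2.2, applied to immersions, completes the induction step.

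Composing with these homotopies makes $s'$ holonomic near $S\cap W'$. Cut off the homotopy parameters outside a neighborhood of this set. Regular jets remain regular throughout, so the result has the required property.
\end{proof}

Let $\Sigma\subset W$ be a closed manifold which is a union of components of the set of folds of index $j$. A \emph{fold chart} consists of an immersion $\varphi:\Sigma\times J\to\mathrm{Int}\,Q$, where $J$ is an open interval about $0$, and a tubular embedding $e$ of a neighborhood of $\Sigma\times0$ in $\Sigma\times\R^j\times\R^{d+1-j}$ into $W$, such that
\[
g(e(\sigma,x,u))=\varphi(\sigma,|u|^2-|x|^2).
\]

\begin{definition}
Let $\dim\T\geq3$. A tame map $g:W\to Q_0\times\T$ with a $\theta$-structure, which is a product on collars, is \emph{prepared} if it is $\Omega$-regular outside closed manifolds $\Sigma_0,\dots,\Sigma_{r-1}$ with the following properties. The manifold $\Sigma_j$ consists of folds of index $j$, it has a fold chart, and the map $\Sigma_j\to\T$ is null-homotopic.
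\end{definition}

A prepared map has a formal structure which equals $j^kg$ outside thin neighborhoods of the $\Sigma_j$. Indeed, let $z_0\in\Omega(d+1,1)$ be a nondegenerate quadratic form. In a fold chart, interpolate linearly between the jets of $|u|^2-|x|^2$ and $z_0$, using a bump function equal to $1$ near the origin. Each resulting jet is regular or equal to $z_0$.

Suppose that $Q_0=P$. The \emph{slice class} of a formal map over $P\times\T$ is the element of $\Pi^\Omega(\theta)$ represented by a transverse inverse image of $P\times\{\mathrm{pt}\}$. It is an additive cobordism invariant.

\begin{lemma}
Suppose that two formal maps over $P\times\T$ agree outside compact submanifolds $A$ and $A'$ of codimension $0$. If $A\cup_\partial A'\to\T$ is null-homotopic, then they have the same slice class.
\end{lemma}

\begin{proof}
As in any bordism group of manifolds with stable tangential structure, their difference is represented by $A'\cup_\partial(-A)$. After a homotopy, the map of this manifold to $\T$ misses the chosen point.
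\end{proof}

In particular, a prepared map has a slice class which does not depend on the formal structure chosen near the $\Sigma_j$.

\begin{proposition}
For every formal map over $Q_0$ there is a prepared map to some $Q_0\times\T$ whose boundary is the product of the given boundary with $\T$. If $Q_0=P$, its slice class is the class of the given formal map.
\end{proposition}

\begin{proof}
Multiply source and target by a torus of large dimension, so that the formal structure becomes unstable and $q\geq3$. Apply Lemma 4.2, and multiply by one more circle to make the structure unstable again. A small perturbation makes the map tame near the singular set of the structure.

Remove a small neighborhood of this singular set and of the boundary. On the remainder the structure is a section of regular jets, so up to homotopy it is an epimorphism. Theorem 2.3 now gives a tame map which is $\Omega$-regular outside finitely many double folds. Their fold spheres have fold charts. The sphere $S^{q-1}$ is simply connected, so the neighborhoods of the double folds map null-homotopically to $\T$. Thus the map is prepared, and by Lemma 4.4 the regularization does not affect its slice class.
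\end{proof}

\section{$\omega$ is bijective}

Fix $j$ with $0\leq j<r$, and put $m=d+1-j$. Then $2j<d$ and $m\geq j+2$. Let $g:W\to Q=Q_0\times\T$ be prepared and $(r-1)$-connected over $\partial Q$. Consider the condition

\smallskip
$(\mathrm H_j)$ $\Sigma_i=\emptyset$ for $i<j$, and $g$ is $(j-1)$-connected over every point.
\smallskip

\noindent Condition $(\mathrm H_0)$ is empty. We will pass from $(\mathrm H_j)$ to $(\mathrm H_{j+1})$.

All modifications have the following form. Let $\varphi:X\to\mathrm{Int}\,Q$ be an immersion of codimension $0$ which is null-homotopic as a map to $\T$. Suppose that $X\times\R^j\times\R^m$ has a $\theta$-structure over $\varphi$. For a function $H:X\times\R^m\to\R$ with regular value $0$, the hypersurface
\[
Z_H=\{(\xi,x,u)\in X\times\R^j\times\R^m:\ |x|^2=H(\xi,u)\}
\]
maps to $Q$ and inherits a $\theta$-structure. Its singular points are given by $x=0$, $H=0$ and $\partial_uH=0$. If, near such a locus, $H$ is the sum of a regular function of $\xi$ and a fixed nondegenerate form of index $i\in\{0,1\}$ in suitable $u$-coordinates, then the locus consists of folds of index $j+i$ and has a fold chart.

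Suppose that $H'=H$ outside a compact set, and that a neighborhood of the part of $Z_H$ over that set is identified with an open part of $W$. We can then replace this part by the corresponding part of $Z_{H'}$. By Lemma 4.4 the slice class is unchanged. Folds of index $j+1$ created in this way are added to $\Sigma_{j+1}$ if $j+1<r$, and they lie in $\Omega$ if $j+1=r$.

\begin{lemma}
If $(\mathrm H_j)$ holds, then such modifications make $g$ $j$-connected over every point. They create only folds of index $j$.
\end{lemma}

\begin{proof}
By Lemma 3.3, the set $D$ of points over which $g$ is not $j$-connected is a compact subset of $\mathrm{Int}\,Q$. Let $y\in D$. Both $F_y$ and $B_y$ receive $j$-connected maps from finite complexes. For $F_y$ this follows from Proposition 3.1, applied as in Lemma 3.3. Hence the $(j-1)$-connected map $F_y\to B_y$ becomes $j$-connected after finitely many $j$-cells are attached \cite[Section 1]{Wa}.

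Since $2j<d$, surgery below the middle dimension \cite[Section 3]{Kr} represents these cells by disjoint embeddings $S^{j-1}\times\R^m\to F_y$, with extensions of the $\theta$-structure over $D^j\times\R^m$. For $j=0$ this means choosing a structure on $\R^m$ in a given component of $B_y$. Extend the embeddings fiberwise over a small ball $X$ about $y$. Each extension identifies $Z_1=X\times S^{j-1}\times\R^m$ with an open part of $W$.

Surgery along the parallel copy $S^{j-1}\times\{v\}$ is performed by changing the constant function $1$ to
\begin{equation}\label{surg}
1-(1+\tau(\xi))\,\beta(u-v).
\end{equation}
Here $\beta$ is a radial bump function with small support and nondegenerate maximum $\beta(0)=1$, without other critical points in $\{\beta>0\}$. The function $\tau:X\to[-1,1]$ has regular value $0$ and equals $-1$ outside a compact set. The surgery takes place over $\{\tau>0\}$, and folds of index $j$ appear over $\{\tau=0\}$.

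Lemma 3.3, applied after these surgeries near $y$, shows that the chosen cells suffice for all points near $y$. Thus we obtain finitely many embeddings $e_a:X_a\times S^{j-1}\times\R^m\to W$ and compact sets $K_a\subset X_a$ such that, for every $y\in D$, the cells with $y\in K_a$ suffice.

We make the surgeries disjoint by induction on $a$. Over $\xi\in K_a$, the spheres already chosen have dimension $j-1<m$. By Sard's theorem they miss $e_a(\xi\times S^{j-1}\times v)$ for almost every $v$, and this condition is open in $(\xi,v)$. So we can cover $K_a$ by the interiors of finitely many closed balls, each with its own such $v$, and take these vectors distinct. The resulting compact families of spheres are disjoint.

Perform all the surgeries \eqref{surg} in thin neighborhoods of these families, over slightly smaller balls which still cover. In a fiber, the inclusion of the complement of the spheres is $(m-1)$-connected. The new fiber is obtained from this complement by attaching the required $j$-cells and further cells of dimension at least $j$. It is therefore $j$-connected over $B_y$.
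\end{proof}

From now on $g$ is $j$-connected everywhere. Put $\Sigma=\Sigma_j$, and set
\[
h(u)=|u|^2-|u|^4,\qquad H_0(\sigma,t,u)=h(u)-t,\qquad X=\Sigma\times J.
\]
We identify $Z_{H_0}$ with an open subset of $\Sigma\times\R^j\times\R^m$ by forgetting $t=h(u)-|x|^2$. By the Morse lemma, the fold chart identifies a neighborhood of $\Sigma\times0$ in $Z_{H_0}$ with a neighborhood of $\Sigma$ in $W$. Extend the $\theta$-structure from there to $X\times\R^j\times\R^m$, which deformation retracts to $\Sigma$.

For $v\in S^{m-1}$ let
\[
L_v=\{(x,u):\ u\in[0,v],\ |x|^2=h(u)\}.
\]
This is a topological $j$-sphere, smooth away from the origin. For a compact set $\Gamma\subset\Sigma\times S^{m-1}$ put
\[
\Lambda(\Gamma)=(\Sigma\times0)\cup\bigcup_{(\sigma,v)\in\Gamma}\sigma\times L_v.
\]
A \emph{cap along $\Gamma$} is an embedding over $Q$ of a neighborhood of $\Lambda(\Gamma)\subset Z_{H_0}$ into $W$ which agrees with the fold chart near $\Sigma\times0$. We require it to preserve the $\theta$-structures up to a homotopy which is constant near $\Sigma\times0$. After a homotopy of the structure of $W$, we may assume that it preserves them exactly.

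\begin{lemma}
There is a cap along a set $\bigcup_bK_b\times\{v_b\}$, where the $K_b$ are finitely many compact sets covering $\Sigma$, and the $v_b$ are distinct points of an open hemisphere.
\end{lemma}

\begin{proof}
Fix $v$ in the hemisphere. Let $\sigma\in\Sigma$ and $y=g(\sigma)$. The fold chart embeds a small neighborhood of $0$ in $L_v$ as a $j$-disk in $g^{-1}(y)$ with boundary in $F_y$. Since $F_y\to B_y$ is $j$-connected, this extends to a map $\alpha:L_v\to g^{-1}(y)$ which sends $L_v\setminus0$ into $F_y$ and is null-homotopic in $B_y$. Since $2j<d$, we may take $\alpha$ to be an embedding.

The null-homotopy gives a stable trivialization of $\alpha^*TW$, which we normalize to be the coordinate trivialization near $0$. It determines a stable isomorphism between the normal bundle of $L_v\setminus0$ in the fiber of $Z_{H_0}$ and that of its image in $F_y$. Near $0$ this is the isomorphism given by the fold chart. These bundles have rank $d-j\geq j+1$, and $O/O(d-j)$ is $j$-connected. So the isomorphism destabilizes relative to a neighborhood of $0$.

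Use tubular neighborhoods in the fiber, and then trivialize the submersions along the compact part of $L_v$ away from $0$. We obtain an embedding over $Q$ near $\sigma\times L_v$. By the choice of the normal isomorphism, the null-homotopy identifies the two $\theta$-structures. Hence we have a cap along a neighborhood of $(\sigma,v)$. Choose finitely many such caps $e_a$, along sets $K'_a\times O_a$, where the compact sets $K'_a$ cover $\Sigma$ and $O_a$ is a closed neighborhood of $v$.

We combine them inductively. Suppose that a cap $e$ has been constructed along $\Gamma=\bigcup K_b\times\{v_b\}$, and let $\sigma\in K'_a$. The set $e(\Lambda(\Gamma))$ meets $F_{g(\sigma)}$ in finitely many $j$-manifolds. Since $j<m-1$, Sard's theorem shows that $e_a(\sigma\times(L_{v'}\setminus0))$ misses it for almost every $v'\in O_a$. We take $v'$ different from all the $v_b$.

This disjointness is an open condition on $(\sigma,v')$. Away from $\Sigma$ this follows from compactness. Near $\Sigma$ both caps are the fold chart, and distinct rays are disjoint. Cover $K'_a$ by finitely many compact subsets, each with such a vector $v'$, all these vectors being distinct.

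The union of $e$ and these restrictions of $e_a$ is a local diffeomorphism which is injective on the enlarged compact set $\Lambda$. It is therefore an embedding near that set. The homotopies of structures combine, because the pieces meet only along $\Sigma\times0$.
\end{proof}

\begin{lemma}
After modifications which create only folds of index $j+1$, there is a cap along $\Sigma\times\{v\}$ for a single $v$. The modifications take place over an arbitrarily small neighborhood of $g(\Sigma)$.
\end{lemma}

\begin{proof}
We reduce the number of vectors in Lemma 5.2 by one. Let $v_0,v_1$ be a closest pair among them. The plane sector $S=\R_{\geq0}v_0+\R_{\geq0}v_1$ contains no other $v_b$. Choose open sets $V_i\supset K_i$, $i=0,1$, such that the cap is defined along $\overline V_i\times\{v_i\}$. Choose a neighborhood $E$ of $[0,v_0]\cup[0,v_1]$ in $\R^m$ and a number $\eta>0$ such that the part of $Z_{H_0}$ over $(\overline V_0\cap\overline V_1)\times[-\eta,\eta]\times\overline E$ lies in the domain of the cap.

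Take a neat arc $\delta$ in the unit ball which lies in the interior of the sector $S$. It starts on the unit sphere near $v_0$, runs alongside the two segments, and ends near $v_1$. We choose it so that the strip between $\delta$ and the segments lies in $E$. Let $U\subset E$ be a thin neighborhood of $\delta$ whose closure misses all the segments $[0,v_b]$.

Push two fingers of the region $\{h<0\}$ along $\delta$, one from each end, until they meet and form a tube. This is a single Morse modification of the zero set. It is given by functions $h_\tau$, $-1\leq\tau\leq1$, with the following properties.

(a) We have $h_\tau=h$ outside a compact subset of $U$, and also for $\tau$ near $-1$.

(b) The set $\{h_1\geq0\}$ is the unit ball with an open tube about $\delta$ removed.

(c) In $U$ there is only one critical point on a zero level. It occurs at $\tau=0$, and near it $h_\tau=-\tau-w_1^2+w_2^2+\dots+w_m^2$.

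Slide the end of the segment $\gamma_0=[0,v_0]$ along the tube, within the strip. This gives an isotopy of arcs $\gamma_\alpha\subset S\cap E$, $0\leq\alpha\leq1$, which is constant near $0$. Each arc has $h_1>0$ on its interior and ends transversally on $\{h_1=0\}$. We arrange that $\gamma_1$ agrees with $[0,v_1]$ outside a ball about $0$. The ball is taken so small that it misses $\overline U$ and that the fold chart is defined over it for $t$ near $0$.

Cover the isotopy by embeddings $\psi_\alpha$ of a neighborhood of $[0,v_0]$ into $\R^m$. We require $\psi_0=\id$, $\psi_\alpha=\id$ near $0$, and $h_1\circ\psi_\alpha=h$ near $v_0$. Near $L_{v_0}$ define
\[
\Psi_\alpha(x,u)=(\rho x,\psi_\alpha(u)),\qquad\rho=\Bigl(1+\frac{h_1(\psi_\alpha(u))-h(u)}{|x|^2}\Bigr)^{1/2}.
\]
Here $\rho=1$ near the two points where $x=0$, and $\rho^2=h_1\psi_\alpha/h>0$ on the rest of $L_{v_0}$. For $j=0$ we simply have $\Psi_\alpha=\psi_\alpha$. Thus $\Psi_\alpha$ is an embedding near $L_{v_0}$, and it pulls $h_1(u)-|x|^2$ back to $h(u)-|x|^2$.

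The differential of $\Psi_\alpha$ along $L_{v_0}$ is homotopic to the identity, continuously in $\alpha$ and relative to a neighborhood of $0$. Indeed, it is block triangular, and its $x$-block is positive definite. First deform it linearly to $\id\oplus d\psi_\alpha(u)$, and then contract $u$ to $0$ along the segment.

Put $K=K_0\cup K_1$. Choose $\alpha:\Sigma\to[0,1]$ equal to $0$ near $K\setminus V_1$ and to $1$ near $K\setminus V_0$. The points of $K$ near which $\alpha$ is neither identically $0$ nor identically $1$ form a compact set $K'\subset V_0\cap V_1$. Decrease $\eta$ so that all critical points of the $h_\tau$ in $U$ with value in $[-\eta,\eta]$ are described by (c).

Choose $\tau:X\to[-1,1]$ equal to $1$ near $K'\times0$ and to $-1$ outside a compact subset of $(V_0\cap V_1)\times(-\eta,\eta)$, with $0$ a regular value of $\tau+t$. Replace $H_0$ by
\[
H(\sigma,t,u)=h_{\tau(\sigma,t)}(u)-t.
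\]
By (c), the new singular points are folds of index $j+1$ over $\{\tau+t=0\}$.

The formula
\[
(\sigma,x,u)\longmapsto\bigl(\sigma,\ h(u)-|x|^2,\ \Psi_{\alpha(\sigma)}(x,u)\bigr)
\]
maps a neighborhood of $K\times L_{v_0}$ into the part of $Z_H$ contained in the new manifold. Near $K'$ this holds because $\tau=1$. Elsewhere $\alpha$ equals $i\in\{0,1\}$ locally, we have $\sigma\in V_i$, and $\gamma_i$ misses $U$. The homotopy of the differential shows that this map is a cap along $K\times\{v_0\}$. The caps for the other vectors are unchanged. They meet the new one only along $\Sigma$, because their rays meet $S$ only in $0$.
\end{proof}

\begin{lemma}
If there is a cap along $\Sigma\times\{v\}$, then a modification over an arbitrarily small neighborhood of $g(\Sigma)$ replaces $\Sigma$ by folds of index $j+1$.
\end{lemma}

\begin{proof}
Take a thin neighborhood $E$ of $[0,v]$, and then a small $\eta>0$. The part of $Z_{H_0}$ over $\Sigma\times[-\eta,\eta]\times\overline E$ lies in the cap. As $t$ runs from $-\eta$ to $\eta$, the region $\{u:h(u)<t\}$ changes from the exterior of a ball to such an exterior together with a small ball about $0$. For small $\eta$ this small ball lies in $E$.

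The same change can be made within $E$ in another way. Push a finger from the exterior along $[0,v]$ until it covers $0$. Pinch off its tip by one Morse modification, and retract the rest of the finger. This family of regions is defined by a function $H(t,u)$ which equals $h(u)-t$ outside a compact subset of $(-\eta,\eta)\times E$. It has only one point with $H=\partial_uH=0$, and there $H=t-w_1^2+w_2^2+\dots+w_m^2$. Replace $H_0$ by $H$, independently of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Start with the prepared map of Proposition 4.5. Suppose that $(\mathrm H_j)$ holds with $j<r$, and apply Lemmas 5.1--5.4. The result is prepared and has $\iota\geq j+1$ everywhere. The set $g(\Sigma)$ is nowhere dense, so we can leave some interior fiber unchanged after Lemma 5.1. By Lemma 3.3 and the connectedness of $Q$, the result is $j$-connected over every point. This is $(\mathrm H_{j+1})$.

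We arrive at $(\mathrm H_r)$ without changing the boundary or the slice class. The map is now $\Omega$-regular. Restrict it to the inverse image of $Q_0\times\{t\}$, where $t$ is a regular value of its component in $\T$. The restriction is $\Omega$-regular by (U), and its fibers are among those of the map over $Q$. It therefore has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem 1.1, (i)$\Rightarrow$(ii)]
Let $\theta$ be a finite $(r-1)$-type. By Theorem 4.1 with $Q_0=P$, each element of $\Pi^\Omega(\theta)$ is represented by a tame $\Omega$-regular map which is $(r-1)$-connected over every point. By Corollary 3.2 its type is $\theta$. Hence $\omega$ is surjective.

Suppose that $\omega([f_0])=\omega([f_1])$. A small perturbation does not change the cobordism class, by (U), so we may take $f_0$ and $f_1$ tame. They have $(r-1)$-connected $\theta$-structures with which they bound a formal map over $P\times[0,1]$. By Corollary 3.2 this formal map satisfies the hypothesis of Theorem 4.1. We obtain an $\Omega$-cobordism, and so $\omega$ is injective.
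\end{proof}

\section{Necessity and proof of Theorem 1.2}

In this section $\Omega$ is a class which omits the folds of some index $i$ with $1\leq i\leq(d+1)/2$. Join two regular values of an $\Omega$-regular map, or of an $\Omega$-cobordism, by a transverse arc. By (U) and the openness of $\Omega$, the two fibers bound a cobordism $Y$ with a Morse function having no critical points of index $i$ or $d+1-i$. Hence an additive invariant of closed $d$-manifolds which is preserved by such cobordisms defines a homomorphism on $\Cob^\Omega_{n,P}$.

\begin{lemma}
Let $i\geq2$. There is a closed $d$-manifold $M$ such that the projections $P\times M\to P$ and $P\times S^d\to P$ differ in the Grothendieck group of $\Cob^\Omega_{n,P}$, but have the same image under $\omega_0$. If $\Omega$ contains a fold and $r<i$, they also have the same image under $\omega$.
\end{lemma}

\begin{proof}
For a finite complex $X$ let $t(X)=\dim(\mathrm{Tors}\,H_{i-1}(X;\Z)\otimes\Z/2)$. Let $\chi_{<i}$ denote the alternating sum of the Betti numbers in degrees less than $i$. The universal coefficient theorem gives
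\[
\chi_{<i}(X;\Z/2)-\chi_{<i}(X;\mathbb Q)=(-1)^{i-1}t(X).
\]
Let $F$ be either end of a cobordism $Y$ as above. The Morse complex of $(Y,F)$ vanishes in degree $i$. Therefore $\chi_{<i}(Y)-\chi_{<i}(F)$ is the alternating sum of its ranks in degrees less than $i$, over any field. So $t(F)=t(Y)$, and $t$ of a regular fiber is an additive cobordism invariant.

Form a $(d+1)$-manifold $V$ from $S^{i-1}\times D^{d+2-i}$ by attaching an $i$-handle with degree $2$. This is possible because $2i\leq d+1$. The manifold $V$ is orientable, rationally acyclic and $(i-2)$-connected, and $H_{i-1}(V)=\Z/2$. Put $M=\partial V$. The pair $(V,M)$ is $(i-1)$-connected. Hence $M$ is an $(i-2)$-connected rational homology sphere, and the finite group $H_{i-1}(M)$ maps onto $\Z/2$. Thus $t(M)>0=t(S^d)$.

Removing an open ball from $V$ gives a connected cobordism $V'$ from $S^d$ to $M$ with $\chi(V',S^d)=0$. It carries a nowhere vanishing $1$-form which is the differential of the height function on both collars. So $P\times V'$ is a formal cobordism between the two projections. Both inclusions of its ends are $(i-2)$-connected. If $r<i$, it therefore also identifies their $(r-1)$-types.
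\end{proof}

\begin{lemma}
Let $i=1$. For some $P$, the map induced by $\omega_0$ on the Grothendieck group is not bijective.
\end{lemma}

\begin{proof}
Suppose that a closed $d$-manifold $M$ has a nowhere vanishing $1$-form $\zeta$. The form $\cos(\pi t)\,dt+\sin(\pi t)\,\zeta$ on $M\times[0,1]$ shows that $2\omega_0([P\times M\to P])=0$.

If $d\geq2$, the number of nonorientable components of a regular fiber is an additive invariant. Indeed, handles of index $0$ and $d+1$ add or remove spheres, and those of index $2,\dots,d-1$ preserve the components and their orientability. Taking $M$ to be the product of a Klein bottle with $(S^1)^{d-2}$, we see that the induced map is not injective. If $d=1$ and $\Omega$ has no folds, we use $M=S^1$ and the number of components instead.

In the remaining case $d=1$, and $\Omega$ contains the definite fold. Take $P=S^1$. The jets $v\mapsto|v|^2$ of a Riemannian metric give a formal structure on a constant map $\R P^2\to S^1$. On the other hand, an $\Omega$-regular map from a closed connected surface to $S^1$ can be perturbed to have only nondegenerate extrema. Their number is the Euler characteristic. It cannot be $1$, since a map $\R P^2\to S^1$ lifts to $\R$ and then has at least two extrema. So every source has even Euler characteristic, and the induced map is not surjective.
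\end{proof}

\begin{proof}[Proof of Theorem 1.1, (ii)$\Rightarrow$(i)]
Suppose that an index $i>r$ is omitted. If $i\geq2$, then $\omega$ is not injective by Lemma 6.1. If $i=1$, then $r=0$ and $\omega=\omega_0$, and Lemma 6.2 applies.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
The cases $r=0$ and $r=1$ of Theorem 1.1 give the sufficiency in (i) and assertion (ii). In the case $r=1$ the monoid is the group $\Pi^\Omega(P)$ with a new identity, the empty map, adjoined. So $\omega_0$ is then a group completion but is not injective. This gives the sufficiency in (iii). If an indefinite fold is omitted, Lemmas 6.1 and 6.2 show that $\omega_0$ is not a group completion for some $P$. This gives the necessity in (iii) and completes the necessity in (i).
\end{proof}

\begin{remark}
For oriented sources and cobordisms, replace $BO$ by $BSO$. The implication (i)$\Rightarrow$(ii) of Theorem 1.1, Theorem 1.2 (ii) and Lemma 6.1 then hold with the same proofs. The necessity of the index $1$ has been proved here only in the nonoriented case.
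\end{remark}

\end{document}
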